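\documentclass[reqno]{amsart}
\usepackage{amsmath, amsfonts, amssymb}

{\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
}
{\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
}
\numberwithin{equation}{section}

\newcommand{\Mb}{\overline{M}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\vare}{\varepsilon}
\newcommand{\vl}{{\vec\la}}
\newcommand{\vm}{{\vec\mu}}
\newcommand{\gr}{\mathit{Gr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Sy}{\mathcal{S}}

\begin{document}

\title{Cylindric Schur functions and critical level conformal blocks}
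\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lines in a Grassmannian and type A conformal blocks at the critical level give two families of base point free divisors on $\Mb_{0,m}$. The GW $\equiv$ CB conjecture, which originates in a question of P.~Belkale and A.~Gibney, asserts that the two families coincide. We prove this conjecture in full. The proof applies the Casimir operator to P.~McNamara's expansion of a cylindric Schur function as a signed sum over added ribbons. At the critical level at most one ribbon is added, and the resulting weighted sum is an integral over the variety of lines. We also give a formula for the common divisor class in terms of Littlewood-Richardson coefficients.
\end{abstract}

\maketitle

\section{Introduction}

Base point free divisors on the moduli space $\Mb_{0,m}$ of stable $m$-pointed rational curves have been constructed from two separate directions, one enumerative and one representation-theoretic. The enumerative construction is due to P.~Belkale and A.~Gibney \cite{BeGi21}. Fix general translates of $m$ Schubert varieties in the Grassmannian of $r$-planes in $\mathbb{C}^{r+l}$, and consider the $m$-pointed lines whose $i$th point lies on the $i$th variety. When the codimensions add up to $(r+1)(l+1)$, these pointed lines determine a divisor class on $\Mb_{0,m}$, called a Gromov-Witten divisor. We review these divisors in Section~\ref{sec:gw}, where we also write each of their intersection numbers with F-curves as one coefficient of an explicit polynomial.

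The partitions indexing the Schubert varieties can also be read as level $l$ weights of $\mathfrak{sl}_{r+1}$. They then define a vector bundle of conformal blocks, which N.~Fakhruddin \cite{Fak12} showed to be globally generated. The condition on codimensions now says that $l$ is the critical level of Belkale, Gibney and S.~Mukhopadhyay \cite{BGM15}, above which the first Chern class vanishes. Belkale and Gibney asked whether this first Chern class equals the Gromov-Witten divisor, and showed that it does when the Grassmannian is a projective space. L.~Chen, Gibney, L.~Heller, E.~Kalashnikov, H.~Larson and W.~Xu \cite{CGHKLX24} stated the equality as the GW $\equiv$ CB conjecture. They reduced it to $m=4$, and proved it under a bound on the total length of the first columns of the partitions. As far as we know, the general case has remained open. Our main result, stated as Theorem~\ref{thm:main} in Section~\ref{sec:cb}, is that the conjecture holds for all $r$, $l$ and $m$.

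Our method comes from P.~McNamara's study \cite{McN06} of the cylindric skew Schur functions of I.~Gessel and C.~Krattenthaler \cite{GeKr97} and A.~Postnikov \cite{Pos05}. Extending a formula of A.~Bertram, I.~Ciocan-Fontanine and W.~Fulton \cite{BCF99}, McNamara expands such a function, in infinitely many variables, as a signed sum over all ways of adding ribbons to a partition. His emphasis is on the terms that do not fit in the usual rectangle and that spoil Schur-positivity. In Section~\ref{sec:ribbons} we show that these same terms carry the degree of a bundle of conformal blocks. A Schur function is an eigenvector of the Casimir operator, but a cylindric Schur function generally is not, and the discrepancy weights each added ribbon by the distance it protrudes.

In Section~\ref{sec:lines}, we identify the weighted sum over ribbons with the coefficient found in Section~\ref{sec:gw}, and this proves the conjecture. Section~\ref{sec:boundary} gives an explicit expansion of the divisor, along with some consequences.

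We now fix notation, following \cite{Mac95} for symmetric functions. Throughout, $r$ and $l$ are positive integers, and
\[
k=r+1, \qquad n=k+l.
\]
We write $[m]$ for $\{1,\ldots,m\}$, and $[u]f$ for the coefficient of a monomial or Schur function $u$ in $f$. Given $f_1,\ldots,f_m$ and $A\subseteq[m]$, we let $f_A=\prod_{i\in A}f_i$ and $\bar A=[m]\setminus A$. The Vandermonde product is $\Delta(u_1,\ldots,u_p)=\prod_{i<j}(u_i-u_j)$.

A partition $\la$ satisfies $\la\subseteq a\times b$ if it has at most $a$ rows and at most $b$ columns. For $\ka\subseteq r\times l$, the \emph{complement} of $\ka$ is $\ka^c=(l-\ka_r,\ldots,l-\ka_1)$. An \emph{$n$-ribbon} is a connected skew shape with $n$ boxes and no $2\times2$ square. The \emph{$n$-core} of a partition is what is left after removing as many $n$-ribbons as possible.

Let $\delta=(k-1,\ldots,1,0)$, and suppose $\ka$ has at most $k$ rows. Adding an $n$-ribbon to $\ka$ within the first $k$ rows amounts to adding $n$ to one entry of $\ka+\delta$, so that the entries stay distinct, and then sorting. The number of rows of the ribbon is one more than the number of entries overtaken \cite[I.1, Example 8]{Mac95}.

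Finally, $\Lambda$ denotes the ring of symmetric polynomials in $k$ variables over $\mathbb{Q}$. To evaluate $f\in\Lambda$ at only $r$ arguments, we set the last variable to zero.

\section{Divisors from Gromov-Witten invariants}\label{sec:gw}

Let $X=\gr(r,r+l)$. For $f\in\Lambda$, let $\si(f)\in H^*(X,\mathbb{Q})$ be the value of $f$ at the Chern roots of the dual tautological bundle. Thus $\si(s_\la)$ is the Schubert class $\si_\la$ if $\la\subseteq r\times l$, and is zero otherwise.

\begin{definition}
A list of partitions $\vl=(\la^1,\ldots,\la^m)$ with $m\geq4$ is \emph{critical} if $\la^i\subseteq r\times l$ for all $i$ and $\sum_i|\la^i|=(r+1)(l+1)$. Its \emph{Gromov-Witten divisor} is
\[
I_\vl=\eta_*\bigl(\ev_1^*\si_{\la^1}\cdots\ev_m^*\si_{\la^m}\bigr),
\]
where $\ev_i:\Mb_{0,m}(X,1)\to X$ are the evaluation maps on the space of stable maps of degree one, and $\eta:\Mb_{0,m}(X,1)\to\Mb_{0,m}$ is the forgetful map.
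\end{definition}

The space $\Mb_{0,m}(X,1)$ has dimension $rl+r+l+m-3$, so $I_\vl$ is indeed a divisor class. When $m=4$, its degree is the Gromov-Witten invariant $\langle\si_{\la^1},\ldots,\si_{\la^4}\rangle_1$, which counts the lines meeting four Schubert varieties in general position.

The one-dimensional boundary strata of $\Mb_{0,m}$ are called \emph{F-curves}. The dual tree of an F-curve has one vertex of valence four, and its other vertices are trivalent. The four branches at the special vertex divide $[m]$ into non-empty \emph{blocks} $A_1,\ldots,A_4$. By S.~Keel's work \cite{Kee92}, two divisor classes are equal in $\operatorname{Pic}(\Mb_{0,m})$ as soon as they have the same degree on every F-curve. For $I_\vl$ these degrees are known \cite{BeGi21,CGHKLX24}, and we recall the argument.

\begin{lemma}\label{lem:gwF}
Let $F$ be an F-curve with blocks $A_1,\ldots,A_4$, and let $f_j=\prod_{i\in A_j}s_{\la^i}$. Then
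\[
I_\vl\cdot F=\langle\si(f_1),\si(f_2),\si(f_3),\si(f_4)\rangle_1 .
\]
\end{lemma}

\begin{proof}
The splitting axiom \cite{KoMa94} writes $I_\vl\cdot F$ as a sum over the choice of the vertex of the dual tree that carries the degree. Four-point invariants of degree zero vanish, so this must be the vertex of valence four. The trivalent vertices then contribute three-point invariants of degree zero, and these compute the cup product of the classes on each branch.
\end{proof}

We next make the right-hand side explicit. Take variables $y$, $z$ and $x=(x_1,\ldots,x_{r-1})$. For a polynomial $P(x,y,z)$, define
\begin{equation}\label{equ:K}
K(P)=\frac{(-1)^{\binom k2}}{(r-1)!}\,
\bigl[(x_1\cdots x_{r-1}\,yz)^{n-2}\bigr]\,
\frac{\Delta(y,x)\,\Delta(z,x)\,P}{(y-z)^2},
\end{equation}
where $(y-z)^{-2}$ is expanded as $\sum_{t\geq1}t\,z^{t-1}y^{-t-1}$.

\begin{proposition}\label{pro:lines}
For all $f_1,\ldots,f_4\in\Lambda$, we have
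\[
\langle\si(f_1),\ldots,\si(f_4)\rangle_1
=\frac12\,K\Bigl(\prod_{j=1}^4\bigl(f_j(z,x)-f_j(y,x)\bigr)\Bigr).
\]
\end{proposition}

\begin{proof}
As in \cite{BKT03,CGHKLX24}, we pass to the variety of lines in $X$. This is the variety $Y$ of flags $V_{r-1}\subset V_{r+1}$ in $\mathbb{C}^{n-1}$. The universal line $p:U\to Y$ is the variety of flags $V_{r-1}\subset V_r\subset V_{r+1}$, and it maps to $X$ by $e(V_\bullet)=V_r$. The space $\Mb_{0,4}(X,1)$ maps birationally onto the fibre product of four copies of $U$ over $Y$, compatibly with evaluation. Hence the invariant is $\int_Y\prod_jp_*e^*\si(f_j)$.

Let $x$ be the Chern roots of $V_{r-1}^*$, and let $y$ and $z$ be the first Chern classes of $(V_r/V_{r-1})^*$ and $(V_{r+1}/V_r)^*$. Since $p$ is a $\mathbb{P}^1$-bundle and $y$ has degree one on its fibres,
\[
p_*e^*\si(f)=\partial f:=\frac{f(y,x)-f(z,x)}{y-z}.
\]

Let $Z$ be the variety of flags $V_1\subset\cdots\subset V_k$ in $\mathbb{C}^{n-1}$, and let $u_i=c_1((V_i/V_{i-1})^*)$, so that $u=(x,y,z)$. The standard Gysin formula (see, for example, \cite{DaPr17}) reads
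\[
\int_ZQ(u)=(-1)^{\binom k2}\,\bigl[(u_1\cdots u_k)^{n-2}\bigr]\,\Delta(u)\,Q(u).
\]
The relative tangent bundle of $Z\to Y$ has top Chern class $\Delta(x)(y-z)$, and the fibres have Euler characteristic $2\,(r-1)!$. We also have
\[
\Delta(x,y,z)\,\Delta(x)\,(y-z)=\Delta(y,x)\,\Delta(z,x)\,(y-z)^2.
\]
Therefore, if $P$ is symmetric in $x$ and symmetric in $y,z$, then
\[
\int_YP=\frac1{2\,(r-1)!}\int_Z\Delta(x)(y-z)P=\frac12\,K\bigl((y-z)^4P\bigr).
\]
Taking $P=\partial f_1\cdots\partial f_4$ gives the result.
\end{proof}

\begin{example}\label{exa:gw}
Our running example will be $r=2$, $l=3$ and $\vl=(21,21,21,3)$. Here $\partial s_{21}=x_1\,s_1(x_1,y,z)$ and $\partial s_3=s_2(x_1,y,z)$. Under the $\mathbb{P}^2$-bundle $Y\to\gr(3,5)$, the class $x_1^3$ pushes forward to $\si_1$. Thus
\[
\deg I_\vl=\int_{\gr(3,5)}\si_1^4\,\si_2=2 .
\]
\end{example}

\section{Divisors from conformal blocks}\label{sec:cb}

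A partition $\mu$ with at most $k$ rows determines a dominant weight of $\mathfrak{sl}_k$, and two partitions determine the same weight exactly when they differ by columns of length $k$. We call $\mu$ \emph{admissible} if $\mu_1-\mu_k\leq l$, that is, if its weight has level at most $l$. Every partition inside $r\times l$ is admissible. We write $\mu^*$ for the dual weight.

To a list $\vl$ of $m$ weights of level at most $l$, the theory of A.~Tsuchiya, K.~Ueno and Y.~Yamada \cite{TUY89} attaches a vector bundle $\V_\vl=\V(\mathfrak{sl}_k,\vl,l)$ on $\Mb_{0,m}$. As in \cite{Fak12,BGM15}, we take the bundle of coinvariants, which is the globally generated one. Its rank is denoted $\rk(\la^1,\ldots,\la^m)$. For two weights, $\rk(\la,\mu^*)$ is $1$ if $\la$ and $\mu$ are the same weight, and $0$ otherwise.

The construction of $\V_\vl$ will play no role, since we only need formulas for its rank and first Chern class. For $b\in\mathbb{Z}^k$, let $\|b\|^2=\sum_ib_i^2-\frac1k(\sum_ib_i)^2$. The \emph{Casimir number} of a partition $\tau$ with at most $k$ rows is
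\[
c(\tau)=\|\tau+\delta\|^2-\|\delta\|^2 .
\]
It depends only on the weight of $\tau$, and dual weights have the same Casimir number. The following two formulas are from \cite[\S\S 2--3]{Fak12}. In both, the sums are over weights of level at most $l$.

\begin{theorem}[Fakhruddin]\label{thm:fak}
\
\begin{enumerate}
\item[(a)] For $\vm=(\mu^1,\ldots,\mu^4)$, the degree of $\V_\vm$ on $\Mb_{0,4}$ satisfies
\[
2n\deg\V_\vm=\rk(\vm)\sum_{i=1}^4c(\mu^i)
-\sum_{j=2}^4\sum_\nu c(\nu)\rk(\mu^1,\mu^j,\nu^*)\rk(\mu^{j'},\mu^{j''},\nu),
\]
where $\{j,j',j''\}=\{2,3,4\}$.
\item[(b)] If $F$ is an F-curve with blocks $A_1,\ldots,A_4$, then
\[
c_1(\V_\vl)\cdot F=\sum_{\vm=(\mu^1,\ldots,\mu^4)}\deg\V_\vm\,
\prod_{j=1}^4\rk\bigl((\la^i)_{i\in A_j},(\mu^j)^*\bigr).
\]
\end{enumerate}
\end{theorem}

\begin{example}\label{exa:cb}
For the list in Example~\ref{exa:gw}, we are working with $\mathfrak{sl}_3$ at level $3$, and $n=6$. We have $c(21)=6$, $c(3)=12$ and $\rk(\vl)=2$. For each $j$, the only non-zero term in the inner sum of (a) has $\nu=21$, and it equals $6\cdot2$. Hence
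\[
\deg\V_\vl=\frac{2\cdot30-3\cdot12}{12}=2 .
\]
\end{example}

The GW $\equiv$ CB conjecture of \cite{BeGi21,CGHKLX24} is that the agreement between Examples~\ref{exa:gw} and~\ref{exa:cb} is a general fact. This is our main result.

\begin{theorem}\label{thm:main}
For all $r,l\geq1$ and every critical list $\vl=(\la^1,\ldots,\la^m)$, we have
\[
I_\vl=c_1\bigl(\V(\mathfrak{sl}_{r+1},\vl,l)\bigr)
\]
in $\operatorname{Pic}(\Mb_{0,m})$.
\end{theorem}

The proof occupies the next two sections.

\section{From conformal blocks to ribbons}\label{sec:ribbons}

Suppose $\tau$ has at most $k$ rows and is obtained from $\ka$ by adding $d$ $n$-ribbons, which have $h_1,\ldots,h_d$ rows respectively. The sign
\[
\vare(\tau/\ka)=(-1)^{(k-h_1)+\cdots+(k-h_d)}
\]
does not depend on how the ribbons are chosen.

\begin{definition}
Let $\mu$ be admissible with $n$-core $\ka$, and write $|\mu|=|\ka|+dn$. For $f\in\Lambda$, define
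\begin{equation}\label{equ:N}
\Sy_\mu=\sum_\tau\vare(\tau/\ka)\,s_\tau
\qquad\text{and}\qquad
N_\mu(f)=\sum_\tau\vare(\tau/\ka)\,[s_\tau]f,
\end{equation}
where $\tau$ ranges over the partitions with at most $k$ rows that are obtained from $\ka$ by adding $d$ $n$-ribbons.
\end{definition}

By \cite[Theorem 6.5]{McN06}, conjugating every partition in $\Sy_\mu$ gives the cylindric Schur function $s_{\ka'/d/\emptyset}$, for the cylinder with $l$ rows and $k$ columns. By \cite[Theorems 6.3 and 6.5]{McN06}, we also have
\begin{equation}\label{equ:kw}
\Sy_\mu=\sum_{\gamma\in\mathbb{Z}^k,\ \gamma_1+\cdots+\gamma_k=0}s_{\mu+n\gamma},
\end{equation}
where $s_{\mu+n\gamma}$ is defined by a $k\times k$ Jacobi-Trudi determinant. The right-hand side is the alternating sum over the affine Weyl group in the formula of V.~Kac and M.~Walton for ranks of conformal blocks \cite{Kac90,Wal90,GoWe90}. See \cite{Dob26} for a recent account of the link between cylindric Schur functions and these ranks.

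Recall that the \emph{fusion ring} has a basis $\{[\mu]\}$ indexed by the weights of level at most $l$, and that in this ring
\[
[\la^1]\cdots[\la^m]=\sum_\mu\rk(\la^1,\ldots,\la^m,\mu^*)\,[\mu];
\]
see \cite{Bea96}. In view of \eqref{equ:kw}, the Kac-Walton formula takes the following form.

\begin{theorem}\label{thm:kw}
The map $f\mapsto\sum_\mu N_\mu(f)[\mu]$, where the sum is over admissible partitions $\mu$, is a ring homomorphism from $\Lambda$ to the fusion ring over $\mathbb{Q}$. It sends $s_\mu$ to $[\mu]$ for every admissible $\mu$.
\end{theorem}

If $f$ is homogeneous, then only partitions of size $\deg f$ contribute to the sum, and these determine distinct weights.

\begin{example}
If $\mu\subseteq k\times l$, then every hook length of $\mu$ is less than $n$. Thus $d=0$ and
\begin{equation}\label{equ:core}
N_\mu(f)=[s_\mu]f .
\end{equation}
The smallest case with $d=1$ is $\mu=(l+1,1^r)$, for which
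\[
\Sy_\mu=s_{(l+1,1^r)}-s_{(l+2,1^{r-1})}+\cdots+(-1)^rs_{(n)} .
\]
Up to conjugation, this is the cylindric hook of \cite[Lemma 5.3]{McN06}.
\end{example}

We now give each ribbon a weight as well as a sign.

\begin{definition}\label{def:E}
For $f,g\in\Lambda$, let
\[
E(f,g)=\sum_{\ka\subseteq r\times l}\ \sum_\tau\vare(\tau/\ka)\,(\tau_1-l-1)\cdot[s_\tau]f\cdot[s_{\ka^c}]g,
\]
where $\tau$ ranges over the partitions with at most $r$ rows that are obtained from $\ka$ by adding one $n$-ribbon.
\end{definition}

The goal of this section is the following formula.

\begin{theorem}\label{thm:degree}
Let $\mu^1,\ldots,\mu^4$ be admissible partitions of total size $k(l+1)$, and let $f_i=s_{\mu^i}$. Then
\[
\deg\V_\vm=\frac12\sum_{A\subseteq[4]}(-1)^{|A|}E(f_A,f_{\bar A}).
\]
\end{theorem}

\begin{example}
Table~\ref{tab:example} lists the non-zero terms for our running example. In the last line, for instance, $\ka=33$ and $\tau$ is $93$ or $84$. These have coefficients $1$ and $3$ in $s_{21}^3s_3$, and so $E=5\cdot1-4\cdot3$. The theorem gives $\frac12(-3+2+12-7)=2$, as in Example~\ref{exa:cb}.
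\begin{table}[ht]
\[
\begin{array}{ccccc}
|A| & f_A & f_{\bar A} & \text{number of sets } A & E(f_A,f_{\bar A})\\
\hline
2 & s_{21}s_3 & s_{21}^2 & 3 & -1\\
3 & s_{21}^3 & s_3 & 1 & -2\\
3 & s_{21}^2s_3 & s_{21} & 3 & -4\\
4 & s_{21}^3s_3 & 1 & 1 & -7
\end{array}
\]
\caption{Theorem~\ref{thm:degree} for $r=2$, $l=3$ and $\vm=(21,21,21,3)$}
\label{tab:example}
\end{table}
\end{example}

We need some preparation before the proof. Let $R$ be the rectangle with $k$ rows and $l+1$ columns. For $\mu\subseteq R$, let $\mu^\vee=(l+1-\mu_k,\ldots,l+1-\mu_1)$. The map $\mu\mapsto\mu^\vee$ is an involution on the admissible partitions inside $R$, and $\mu^\vee$ has weight $\mu^*$.

Let $f$ and $g$ be homogeneous with $\deg f+\deg g=|R|$. The coefficient of the zero weight in the image of $fg$ in the fusion ring is $N_R(fg)$. On the other hand, suppose $\mu$ and $\nu$ are admissible with $|\mu|+|\nu|=|R|$. The zero weight occurs in $[\mu][\nu]$ only if $\mu_i+\nu_{k+1-i}$ is independent of $i$, which means that $\nu=\mu^\vee$, and it then occurs once. So Theorem~\ref{thm:kw} gives
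\begin{equation}\label{equ:factor}
N_R(fg)=\sum_\mu N_\mu(f)\,N_{\mu^\vee}(g),
\end{equation}
with the sum over admissible $\mu\subseteq R$. Summing over the same partitions, define
\[
W(f,g)=\sum_\mu c(\mu)\,N_\mu(f)\,N_{\mu^\vee}(g).
\]
Since $c(\mu^\vee)=c(\mu)$ and $c(\emptyset)=0$, we have $W(f,g)=W(g,f)$ and $W(1,g)=0$.

Let $\Omega:\Lambda\to\Lambda$ be the \emph{Casimir operator}, defined by $\Omega s_\tau=c(\tau)s_\tau$. If every term $s_\tau$ of $\Sy_\mu$ had $c(\tau)=c(\mu)$, then $W(f,g)$ would equal $N_R(\Omega(f)g)$. The first lemma computes the actual difference.

\begin{lemma}\label{lem:defect}
If $f$ and $g$ are homogeneous with $\deg f+\deg g=|R|$, then
\[
N_R(\Omega(f)\,g)-W(f,g)=2n\,E(f,g).
\]
\end{lemma}

\begin{proof}
By \eqref{equ:factor} and \eqref{equ:N}, the left-hand side is
\begin{equation}\label{equ:defect}
\sum_\mu\sum_\tau\vare(\tau/\ka)\,\bigl(c(\tau)-c(\mu)\bigr)\cdot[s_\tau]f\cdot N_{\mu^\vee}(g),
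\end{equation}
where $\mu\subseteq R$ is admissible with $n$-core $\ka$, and $\tau$ is as in \eqref{equ:N}. If $\mu_1\leq l$, then $\tau=\mu$ is the only possibility, and it contributes zero.

Suppose then that $\mu_1=l+1$. Admissibility gives $\mu_k\geq1$, so $\mu+\delta=(n,b_1,\ldots,b_r)$ with $n>b_1>\cdots>b_r>0$. It follows that $d=1$ and
\begin{equation}\label{equ:kappa}
\ka+\delta=(b_1,\ldots,b_r,0).
\end{equation}
Equivalently, $\mu=(l+1,\ka_1+1,\ldots,\ka_r+1)$. As $\mu$ varies, $\ka$ runs once through the partitions inside $r\times l$. Moreover $\mu^\vee=\ka^c$, so $N_{\mu^\vee}(g)=[s_{\ka^c}]g$ by \eqref{equ:core}.

There are $k$ ways to add a ribbon to $\ka$, one for each entry of \eqref{equ:kappa}. Adding $n$ to the last entry gives $\tau=\mu$, which contributes zero. Adding $n$ to $b_j$ gives
\begin{equation}\label{equ:tau}
\tau+\delta=(n+b_j,\,b_1,\ldots,\widehat{b_j},\ldots,b_r,\,0),
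\end{equation}
where the hat marks an omitted entry. These are exactly the partitions $\tau$ of Definition~\ref{def:E}, and they satisfy
\begin{equation}\label{equ:signweight}
\vare(\tau/\ka)=(-1)^{k-j},\qquad\tau_1-l-1=b_j .
\end{equation}
Since $|\tau|=|\mu|$, we have
\[
c(\tau)-c(\mu)=(n+b_j)^2-n^2-b_j^2=2n\,b_j .
\]
Substituting into \eqref{equ:defect} gives $2nE(f,g)$.
\end{proof}

The second lemma shows that the term $N_R(\Omega(f)g)$ disappears from alternating sums.

\begin{lemma}\label{lem:order2}
For all $f_1,\ldots,f_4\in\Lambda$, we have $\sum_{A\subseteq[4]}(-1)^{|A|}\,\Omega(f_A)\,f_{\bar A}=0$.
\end{lemma}

\begin{proof}
Call the variables $u_1,\ldots,u_k$. Put $\theta_i=u_i\,\partial/\partial u_i$ and $L=\sum_i\theta_i^2-\frac1k(\sum_i\theta_i)^2$. The alternant $\Delta(u)s_\tau=\det(u_i^{\tau_j+\delta_j})$ is an eigenvector of $L$ with eigenvalue $\|\tau+\delta\|^2$. Hence
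\[
\Omega f=\Delta(u)^{-1}L\bigl(\Delta(u)f\bigr)-\|\delta\|^2f,
\]
and $\Omega$ is a differential operator of order at most two. Taking the commutator with a multiplication operator lowers the order. Therefore the operator $[[[[\Omega,f_1],f_2],f_3],f_4]$ is zero, and its value on $1$ is the sum in the statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
We translate Theorem~\ref{thm:fak}(a) using Theorem~\ref{thm:kw}. First, $\rk(\vm)=N_R(f_1f_2f_3f_4)$. Now $N_\mu(f_i)$ is $1$ for $\mu=\mu^i$ and $0$ otherwise, so \eqref{equ:factor} gives
\[
c(\mu^i)\rk(\vm)=W(f_i,f_{[4]\setminus\{i\}}).
\]
Next, the inner sum over $\nu$ in Theorem~\ref{thm:fak}(a) is $W(f_1f_j,f_{j'}f_{j''})$. Since $W$ is symmetric and $W(1,g)=0$, we obtain
\[
2n\deg\V_\vm=-\frac12\sum_{A\subseteq[4]}(-1)^{|A|}\,W(f_A,f_{\bar A}).
\]
By Lemma~\ref{lem:defect}, we can replace $-W(f_A,f_{\bar A})$ by $2nE(f_A,f_{\bar A})-N_R(\Omega(f_A)f_{\bar A})$. The terms involving $N_R$ cancel by Lemma~\ref{lem:order2}, and dividing by $2n$ finishes the proof.
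\end{proof}

\begin{remark}
The same argument applies when $R$ is a rectangle with $k$ rows and at most $l$ columns. No ribbons are then added, so the degree is zero. This is the four-point case of the vanishing above the critical level proved in \cite{BGM15}.
\end{remark}

\section{From ribbons to lines}\label{sec:lines}

The rectangle $r\times l$ has now appeared twice: it indexes the Schubert classes of $X$, and it indexes the cores in Definition~\ref{def:E}. The next proposition connects the two. The weights on the ribbons turn out to be the coefficients of the series $(y-z)^{-2}$.

\begin{proposition}\label{pro:kernel}
For all $f,g\in\Lambda$, we have $E(f,g)=K\bigl(f(y,x)\,g(z,x)\bigr)$.
\end{proposition}

\begin{proof}
For $\alpha\in\mathbb{Z}^r$, let $f\{\alpha\}$ denote the coefficient of $v^\alpha$ in $\Delta(v)f(v)$, where $v=(v_1,\ldots,v_r)$. This is an alternating function of $\alpha$, and it vanishes if some $\alpha_i$ is negative. For a partition $\tau$ with at most $r$ rows,
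\[
[s_\tau]f=f\{\tau_1+r-1,\ldots,\tau_{r-1}+1,\tau_r\}.
\]
Expanding \eqref{equ:K}, we find that $K(f(y,x)g(z,x))$ equals
\begin{multline*}
\frac{(-1)^{\binom k2}}{(r-1)!}\sum_{t,a_1,\ldots,a_{r-1}\in[n-1]}t\cdot
f\{n-1+t,\,a_1-1,\ldots,a_{r-1}-1\}\\
\cdot g\{n-1-t,\,n-1-a_1,\ldots,n-1-a_{r-1}\}.
\end{multline*}
The factor involving $g$ vanishes unless $t,a_1,\ldots,a_{r-1}$ are distinct. Each summand is unchanged by permuting the $a_i$, so we may assume $a_1>\cdots>a_{r-1}$ and drop the factorial.

Sort $t,a_1,\ldots,a_{r-1}$ as $b_1>\cdots>b_r$, and suppose $t=b_j$. Define $\ka$ by \eqref{equ:kappa} and $\tau$ by \eqref{equ:tau}. This is a bijection from the remaining summands to the pairs $(\ka,\tau)$ of Definition~\ref{def:E}. The factor involving $f$ is $[s_\tau]f$. In the factor involving $g$, we move the first argument to position $j$ and then reverse all the arguments. This gives
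\[
(-1)^{j-1+\binom r2}\,g\{n-1-b_r,\ldots,n-1-b_1\}=(-1)^{j-1+\binom r2}\,[s_{\ka^c}]g,
\]
because $\ka^c_i+r-i=n-1-b_{r+1-i}$. Finally,
\[
\binom k2+\binom r2+j-1\equiv k-j\pmod2 .
\]
By \eqref{equ:signweight}, the total sign is $\vare(\tau/\ka)$, and $t=\tau_1-l-1$. So the two sums agree term by term.
\end{proof}

Expanding the product in Proposition~\ref{pro:lines} and applying Proposition~\ref{pro:kernel} to each term, we get the following.

\begin{corollary}\label{cor:gwribbons}
For all $f_1,\ldots,f_4\in\Lambda$, we have
\[
\langle\si(f_1),\ldots,\si(f_4)\rangle_1=\frac12\sum_{A\subseteq[4]}(-1)^{|A|}E(f_A,f_{\bar A}).
\]
\end{corollary}

We can now prove the conjecture. The passage from four points to $m$ points is the reduction of \cite{CGHKLX24}, which is short in the present notation.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mu^1,\ldots,\mu^4$ be admissible partitions of total size $k(l+1)$. Comparing Theorem~\ref{thm:degree} with Corollary~\ref{cor:gwribbons} gives
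\begin{equation}\label{equ:four}
\deg\V_\vm=\langle\si(s_{\mu^1}),\ldots,\si(s_{\mu^4})\rangle_1 .
\end{equation}

Now let $\vl$ be critical, let $F$ be an F-curve with blocks $A_1,\ldots,A_4$, and put $f_j=\prod_{i\in A_j}s_{\la^i}$. By Theorems~\ref{thm:fak}(b) and~\ref{thm:kw},
\[
c_1(\V_\vl)\cdot F=\sum_\vm\deg\V_\vm\,\prod_{j=1}^4N_{\mu^j}(f_j),
\]
where $\mu^j$ ranges over the admissible partitions of size $\deg f_j$. These sizes add up to $k(l+1)$, so \eqref{equ:four} applies to every term. The class $\si(s_\mu)$ vanishes unless $\mu\subseteq r\times l$, and for such $\mu$ we have \eqref{equ:core}. Hence
\[
\sum_\mu N_\mu(f_j)\,\si(s_\mu)=\si(f_j).
\]
By multilinearity and Lemma~\ref{lem:gwF},
\[
c_1(\V_\vl)\cdot F=\langle\si(f_1),\ldots,\si(f_4)\rangle_1=I_\vl\cdot F .
\]
This holds for every F-curve, so the two classes are equal.
\end{proof}

\section{Expansions and positivity}\label{sec:boundary}

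The numbers $E(f,g)$ give the whole divisor class, and not only its degrees. For $A\subseteq[m]$ with $2\leq|A|\leq m-2$, let $D_A=D_{\bar A}$ be the boundary divisor of curves with a node separating $A$ from $\bar A$. If $A$ or $\bar A$ is the singleton $\{i\}$, let $D_A=-\psi_i$, where $\psi_i$ is the cotangent class at the $i$th point.

\begin{theorem}\label{thm:boundary}
Let $\vl$ be critical. For $A\subseteq[m]$, put
\[
E_A=E\Bigl(\prod_{i\in A}s_{\la^i},\ \prod_{i\notin A}s_{\la^i}\Bigr).
\]
Then
\[
I_\vl=c_1(\V_\vl)=\frac14\sum_{\emptyset\neq A\subsetneq[m]}\bigl(2E_A-E_{[m]}\bigr)\,D_A .
\]
\end{theorem}

\begin{proof}
Let $F$ be an F-curve with blocks $A_1,\ldots,A_4$, and for $B\subseteq[4]$ let $A(B)=\bigcup_{j\in B}A_j$. It is standard that $D_A\cdot F=(-1)^{|B|}$ if $A=A(B)$ for some $B$, and that $D_A\cdot F=0$ otherwise. The signs $(-1)^{|B|}$ of the non-empty proper subsets $B$ add up to $-2$, and $E_\emptyset=0$. So the degree of the right-hand side on $F$ is
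\[
\frac12\sum_{B\subseteq[4]}(-1)^{|B|}E_{A(B)} .
\]
This equals $I_\vl\cdot F$ by Lemma~\ref{lem:gwF} and Corollary~\ref{cor:gwribbons}.
\end{proof}

Unlike Fakhruddin's formula, this expansion involves neither Casimir numbers nor fusion coefficients. It uses only Littlewood-Richardson coefficients of partitions with at most $r$ rows.

\begin{remark}
Theorem~\ref{thm:main} lets us carry information from each side to the other.
\begin{enumerate}
\item[(i)] For non-empty $\la\subseteq r\times l$, the class $\partial s_\la$ is a Schubert class on the two-step flag variety $Y$ \cite{BKT03}. Products of such classes are computed by the puzzle rule of \cite{BKPT16}. Combined with the Littlewood-Richardson rule, this gives a cancellation-free rule for the degree of every type A critical level divisor on every F-curve.
\item[(ii)] The isomorphism $\gr(r,r+l)\cong\gr(l,r+l)$ conjugates partitions. We thus recover the theorem of \cite{BGM15} that $c_1(\V_\vl)$ is unchanged when $r$ and $l$ are exchanged and every $\la^i$ is conjugated.
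\item[(iii)] By \cite{Fak12}, $\V_\vl$ is a quotient of the trivial bundle of classical coinvariants, whose rank is $[s_R]\,s_{\la^1}\cdots s_{\la^m}$. A quotient of a trivial bundle of rank at most one has zero first Chern class. Therefore $I_\vl\neq0$ forces this Littlewood-Richardson number to be at least $2$.
\end{enumerate}
\end{remark}

Equation \eqref{equ:factor} and Lemma~\ref{lem:order2} do not depend on the width of $R$. Below the critical level, the proof of Theorem~\ref{thm:degree} therefore still writes $\deg\V_\vm$ as a signed sum over added ribbons, with weights $(c(\tau)-c(\mu))/2n$. However, several ribbons may now be added at once, and we do not have an analogue of Proposition~\ref{pro:kernel}.

\begin{question}
Below the critical level, does the weighted sum over ribbons count rational curves in some variety?
\end{question}

\end{document}
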